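\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathcal E}
\def\Q{\mathcal Q}
\def\RR{{\mathbb R}}

\begin{document}

\title{A short proof of stability for Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the Riesz energy of a set in $\RR^n$ falls
below that of a ball of equal volume by at least a constant times
its squared Fraenkel asymmetry. The constant is explicit, and the
argument applies in all dimensions to all Riesz potentials.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $g$ be a nonnegative, radially nonincreasing function on $\RR^n$
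that tends to zero at infinity. Given a measurable set $A\subset\RR^n$
of finite positive volume $|A|$, denote by $A^*$ the ball of that
volume about the origin. The Riesz--Sobolev inequality
(\cite{R,S}, see~\cite[Theorem 3.7]{LL}) says that
\begin{equation}
\label{eq:RS}
\int_A\int_A g(x-y)\,dxdy \ \le\ \int_{A^*}\int_{A^*} g(x-y)\,dxdy\,.
\end{equation}
When $g$ is strictly decreasing and the integrals are finite, balls
are the only maximizers, up to null sets~\cite{L}.
How much is lost when $A$ is not a ball?

We consider this question for the {\em Riesz potentials}
\begin{equation}
\label{eq:def-Riesz}
\phi_\lambda(x)=\frac1{c_\lambda}|x|^{-(n-\lambda)}\,,\qquad
c_\lambda=2^\lambda\pi^{\frac n2}
\frac{\Gamma(\frac\lambda2)}{\Gamma(\frac{n-\lambda}2)}\,,
\end{equation}
where $0<\lambda<n$. The corresponding energy is
$$
\E_\lambda(A)=\int_A\int_A\phi_\lambda(x-y)\,dxdy\,.
$$
Writing $B^n$ for the unit ball, we measure the loss of energy by the
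{\em deficit}\footnote{The exponent in Eq.~\eqref{eq:def-delta} is
printed as $2-\frac\lambda n$ in~\cite{BC2}. The dilation invariance
that is stated and used there requires $1+\frac\lambda n$, because
$\E_\lambda(tA)=t^{n+\lambda}\E_\lambda(A)$.}
\begin{equation}
\label{eq:def-delta}
\delta(A):=\left(\frac{|B^n|}{|A|}\right)^{1+\frac\lambda n}
\bigl(\E_\lambda(A^*)-\E_\lambda(A)\bigr)\,,
\end{equation}
and the distance of $A$ from a ball by the {\em Fraenkel asymmetry}
\begin{equation}
\label{eq:def-alpha}
\alpha(A):=\frac{|B^n|}{|A|}\,\inf_{x\in\RR^n}|A\Delta(x+A^*)|\,.
\end{equation}
Neither quantity changes when $A$ is translated or dilated.

\begin{theorem}[Stability]
\label{thm:main}
Let $n\ge1$ and $\lambda\in(0,n)$. Every measurable set
$A\subset\RR^n$ of finite positive volume satisfies
$$
\delta(A)\ge C_\lambda\,\alpha^2(A)\,,\qquad\text{where}\quad
C_\lambda=\frac{n-\lambda}{2c_\lambda}\,(4n)^{-\frac{n-\lambda}2-2}\,.
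$$
\end{theorem}

For $n\ge 2$ and $\lambda\in(1,n)$ this is, with an explicit constant,
the main theorem of Burchard and Chambers in~\cite{BC2}, where it is
also shown that the exponent $2$ cannot be lowered. Our contribution
is the proof. It uses Eq.~\eqref{eq:RS} once, without its equality
cases, and is otherwise elementary.

Several proofs of the quadratic estimate are known.
The Coulomb energy in three dimensions was treated in~\cite{BC1} by
symmetrization and reflection positivity. For $\lambda>1$, Fusco and
Pratelli~\cite{FP} and Burchard and Chambers~\cite{BC2} modify the set
until it is nearly spherical, and then analyze the second variation
in the manner of Fuglede~\cite{F}. Frank and Lieb~\cite{FL} obtain the
full range $0<\lambda<n$ from Christ's stability theorem for the
Riesz--Sobolev inequality~\cite{C}.

The simplest proof that we know of, and the one closest to ours, is due
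to Yan and Yao~\cite{YY}; it applies also to densities. They use
Eq.~\eqref{eq:RS} to pass from $\phi_\lambda$ to a truncated quadratic
kernel. For a set of small diameter the truncation plays no role, and
the new energy is a second moment, which can be estimated by the bathtub
principle. For a general set of volume $|B^n|$, they distinguish
two cases, according to whether some ball of radius $5$ contains more
than nine tenths of the mass. If none does, the energy is estimated
directly. Otherwise, the mass outside a ball of radius $20$ is moved
inwards by a measure-preserving map, and the problem is reduced
to the bounded case.

We take from~\cite{YY} both the truncated kernel and the idea of
estimating a second moment. What is new here is the treatment of the
truncation. A pointwise inequality, Eq.~\eqref{eq:contract} below,
bounds the truncated energy of {\em every} set from below by the
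variance of a bounded function, with equality for the unit ball.
The case distinction and the transport of mass both disappear,
and the set is only ever dilated and translated.

The way we choose the translation is familiar from other contexts.
In each coordinate, it is Huber's robust estimator of location~\cite{H}.
Weinberger~\cite{W} similarly centers a domain so that a truncated
vector field has mean zero, and related centers appear
in~\cite[Lemma 6.6]{BC2} and~\cite{AKN}.

Two questions are left open by our argument.

\begin{question}
How does the best constant in Theorem~\ref{thm:main} depend on $n$?
\end{question}

The value given above can be improved, see Remark~\ref{rem:ball},
but we do not expect the improved value to be sharp either.

\begin{question}
Is there a similarly short proof of quadratic stability in
Eq.~\eqref{eq:RS} when $g$ is the characteristic function of a ball
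whose radius is less than the diameter of $A^*$?
\end{question}

In that case stability is known from~\cite{C}. The comparison in
Section~\ref{sec:compare} is not available, since it needs a kernel
that decreases strictly at all distances occurring in $A^*$.

\section{Outline of the proof}
\label{sec:outline}

By scaling, it is enough to consider sets with $|A|=|B^n|$.
We will compare $\E_\lambda$ with the translation-invariant functional
\begin{equation}
\label{eq:def-Q}
\Q(A):=\int_A\int_A\min\bigl\{|x-y|^2,4n\bigr\}\,dxdy\,.
\end{equation}
The number $4n$ is the squared diameter of the cube $[-1,1]^n$.
The theorem results from the two inequalities
$$
\delta(A)\ \ge\ \kappa\bigl(\Q(A)-\Q(B^n)\bigr)
\ \ge\ \frac{\kappa}{4n}\,\alpha^2(A)\,,
$$
where $\kappa>0$ depends only on $n$ and $\lambda$.
The first holds because $\phi_\lambda$ remains radially decreasing when
a small multiple of the kernel of $\Q$ is added to it.

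\subsection*{A model case}
To see why the second should hold, suppose that $A$ has diameter at most
$2\sqrt n$ and barycenter at the origin. Expanding the square gives
$\Q(A)=2|B^n|\int_A|x|^2\,dx$. The integral is smallest for the unit
ball. If $A$ misses a subset of $B^n$ of volume $v$, then a typical
point of that subset lies at distance at least of order $v$ from the
unit sphere, and the integral increases at least by an amount
of order $v^2$.

For a general set, the second moment only bounds $\Q(A)$ from above,
and a small piece of $A$ can pull the barycenter arbitrarily far away.
Both difficulties are resolved by replacing $x$ with its
projection $P(x)$ onto the cube. Since $P$ is a contraction whose range
has diameter $2\sqrt n$, it yields a bound on $\Q(A)$ from below.
Since $P$ fixes $B^n$, nothing is lost for the ball. And since $P$ is
bounded, any set can be translated so that $P$ has mean zero on it.

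\medskip
The two inequalities are proved in Sections~\ref{sec:compare}
and~\ref{sec:cube}, respectively, and combined in
Section~\ref{sec:main}. All sets are assumed to be measurable.

\section{Comparison of kernels}
\label{sec:compare}

In this section, we pass from $\E_\lambda$ to $\Q$,
following~\cite[proof of Theorem 1.1]{YY}. Set
\begin{equation}
\label{eq:def-kappa}
\kappa:=\frac{n-\lambda}{2c_\lambda}\,(4n)^{-\frac{n-\lambda}2-1}\,.
\end{equation}

\begin{prop}[Comparison]
\label{prop:compare}
If $|A|=|B^n|$, then
$$
\E_\lambda(B^n)-\E_\lambda(A)\ \ge\ \kappa\bigl(\Q(A)-\Q(B^n)\bigr)\,.
$$
\end{prop}

\begin{proof}
The radial function
$$
g(x):=\phi_\lambda(x)+\kappa\min\bigl\{|x|^2,4n\bigr\}-4n\kappa
$$
is continuous away from the origin, and agrees with $\phi_\lambda$ for
$|x|\ge2\sqrt n$. At $|x|=r\in(0,2\sqrt n)$, its radial derivative is
$$
r\Bigl(2\kappa-\frac{n-\lambda}{c_\lambda}\,r^{-(n-\lambda)-2}\Bigr)\le0
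$$
by Eq.~\eqref{eq:def-kappa}. Thus $g$ is radially nonincreasing,
positive, and tends to zero at infinity. By Eq.~\eqref{eq:RS},
$$
\E_\lambda(A)+\kappa\Q(A)\ \le\ \E_\lambda(B^n)+\kappa\Q(B^n)\,,
$$
where the constant term of $g$ has canceled because $|A|=|B^n|$.
The right hand side is finite, since $\phi_\lambda$ is locally
integrable, and the claim follows.
\end{proof}

\section{Projection to the cube}
\label{sec:cube}

We now prove stability for $\Q$.

\begin{prop}[Truncated quadratic kernel]
\label{prop:Q}
If $|A|=|B^n|$, then
$$
\Q(A)-\Q(B^n)\ \ge\ \frac1{4n}\,\alpha^2(A)\,.
$$
\end{prop}

The projection of $\RR^n$ onto $[-1,1]^n$ is given by
$$
P(x):=\bigl(p(x_1),\dots,p(x_n)\bigr)\,,\qquad
p(t):=\max\bigl\{-1,\min\{t,1\}\bigr\}\,.
$$
Since $|p(s)-p(t)|\le\min\{|s-t|,2\}$, we have
\begin{equation}
\label{eq:contract}
|P(x)-P(y)|^2\le\min\bigl\{|x-y|^2,4n\bigr\}\,,\qquad x,y\in\RR^n\,.
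\end{equation}
For each $x$, either $P(x)=x$, or some coordinate of $P(x)$ equals
$\pm1$. In particular,
\begin{equation}
\label{eq:in-out}
P(x)=x\quad\text{on }B^n\,,\qquad
|P(x)|\ge1\quad\text{on }\RR^n\setminus B^n\,.
\end{equation}

Two simple lemmas are needed. The first provides the translation.

\begin{lem}[Centering]
\label{lem:center}
For every set $A$ of finite positive volume, there is a point
$a\in\RR^n$ such that $\int_{a+A}P(x)\,dx=0$.
\end{lem}

\begin{proof}
The $i$-th component of the integral equals $\int_A p(x_i+a_i)\,dx$,
and depends only on $a_i$. By dominated convergence, it is continuous
in $a_i$ and tends to $\pm|A|$ as $a_i\to\pm\infty$. Hence it vanishes
for some value of $a_i$.
\end{proof}

The second is a version of the bathtub principle;
compare~\cite[Lemma 1]{BC1} and~\cite[Lemma 3.1]{YY}.

\begin{lem}[Cost of a hole]
\label{lem:hole}
For every $H\subset B^n$,
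$$
\int_H\bigl(1-|x|^2\bigr)\,dx\ \ge\ \frac{|H|^2}{2n|B^n|}\,.
$$
\end{lem}

\begin{proof}
For $s\in[0,1]$, the shell $\{1-s\le|x|\le1\}$ has volume at most
$n|B^n|s$. Outside this shell, the points of $H$ satisfy
$1-|x|^2\ge1-|x|>s$. With $s_0=|H|/(n|B^n|)\le1$, the layer-cake
formula gives
$$
\int_H\bigl(1-|x|^2\bigr)\,dx
\ \ge\ \int_0^{s_0}\bigl(|H|-n|B^n|s\bigr)\,ds
\ =\ \frac{|H|^2}{2n|B^n|}\,. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
By Lemma~\ref{lem:center} and translation invariance, we may assume
that $\int_A P(x)\,dx=0$. We integrate Eq.~\eqref{eq:contract} and
expand the square. The mixed term vanishes, leaving
$$
\Q(A)\ \ge\ \int_A\int_A|P(x)-P(y)|^2\,dxdy
\ =\ 2|B^n|\int_A|P(x)|^2\,dx\,.
$$
For the unit ball, where $|x-y|^2\le4n$, the same expansion gives
$\Q(B^n)=2|B^n|\int_{B^n}|x|^2\,dx$. We subtract, and use
Eq.~\eqref{eq:in-out} together with
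$|A\setminus B^n|=|B^n\setminus A|$, to obtain
\begin{align*}
\Q(A)-\Q(B^n)
&\ge 2|B^n|\left(\int_{A\setminus B^n}|P(x)|^2\,dx
-\int_{B^n\setminus A}|x|^2\,dx\right)\\
&\ge 2|B^n|\int_{B^n\setminus A}\bigl(1-|x|^2\bigr)\,dx\\
&\ge \frac1n\,|B^n\setminus A|^2\,.
\end{align*}
The last line is Lemma~\ref{lem:hole}. Finally,
$|B^n\setminus A|=\frac12|A\Delta B^n|\ge\frac12\alpha(A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Dilate $A$ so that $|A|=|B^n|$; this affects neither $\delta(A)$ nor
$\alpha(A)$. By Propositions~\ref{prop:compare} and~\ref{prop:Q},
$$
\delta(A)\ =\ \E_\lambda(B^n)-\E_\lambda(A)
\ \ge\ \kappa\bigl(\Q(A)-\Q(B^n)\bigr)
\ \ge\ \frac{\kappa}{4n}\,\alpha^2(A)\,,
$$
and $\frac\kappa{4n}=C_\lambda$ by Eq.~\eqref{eq:def-kappa}.
\hfill$\Box$

\begin{remark}[A better constant]
\label{rem:ball}
The cube was chosen so that centering requires only the intermediate
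value theorem. One may instead use the nearest-point projection
$P(x)=x/\max\{1,|x|\}$ onto the closed unit ball. It satisfies
Eq.~\eqref{eq:in-out}, as well as Eq.~\eqref{eq:contract} with $4$ in
place of $4n$. Lemma~\ref{lem:center} then follows from Brouwer's
theorem: by dominated convergence, the vector field
$a\mapsto\int_A P(x+a)\,dx$ is continuous and points outwards on large
spheres, and so it has a zero. Replacing $4n$ with $4$ in the
definitions of $\Q$, $\kappa$, and $g$, the same proof yields
Theorem~\ref{thm:main} with
$$
C_\lambda=\frac{n-\lambda}{n\,c_\lambda}\;2^{-(n-\lambda)-5}\,.
$$
\end{remark}

\end{document}
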